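\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\sys}{sys}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Cheeger constants of tori]{The hexagonal torus does not
maximize the Cheeger constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
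We prove that the Cheeger constant of a Riemannian $2$-torus of unit
area can exceed that of every flat torus of unit area, in contrast with
the theorems of Loewner and Nadirashvili.  In fact, no flat torus is a
local maximum, even within its conformal class.  It follows that the
hexagonal torus maximizes neither the min-max width, nor the first
eigenvalue of the $p$-Laplacian for $p$ close to~$1$.  We also compute
the Cheeger constant exactly along a family of non-flat tori.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The search for extremal metrics on the torus began with C.~Loewner,
who showed (see \cite{Pu}) that the least length $\sys(g)$ of a
noncontractible loop satisfies
\begin{equation}
\label{loewner}
\sys(g)^2 \leq \frac{2}{\sqrt3}\,\area(g)
\end{equation}
for every metric $g$ on $\T^2$.  Equality holds for the flat hexagonal
torus.  M.~Berger \cite{Be} raised the analogous problem for the first
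positive eigenvalue of the Laplacian, and N.~Nadirashvili \cite{Na}
proved that the hexagonal torus is again the maximizer, see also
\cite{CKM}.

The isoperimetric counterpart of the first eigenvalue is the constant
$h(g)$ of J.~Cheeger \cite{Ch}.  By Cheeger's inequality and
Nadirashvili's theorem, the product $h(g)^2\area(g)$ is bounded above
on the torus.  Bounds in all genera were obtained by geometric methods
in \cite{Pa, BS}.  The isoperimetric regions of flat tori are described
in \cite{HHM}, and one finds that
\begin{equation}
\label{flat}
h(g)^2\area(g)\leq \frac{32}{\sqrt3}
\end{equation}
for all flat metrics, with equality in the hexagonal case.  For
background on inequalities of Loewner type, see \cite{SGT}.

\section{Motivation}

There are several reasons to expect \eqref{flat} to hold for all
metrics.  On a flat torus, an optimal cut consists of two parallel
systolic loops, so that \eqref{flat} is a restatement of
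\eqref{loewner}.  The Cheeger constant is the limit, as $p\to1$, of the
first eigenvalue of the $p$-Laplacian, for which Nadirashvili's theorem
settles the case $p=2$.  Furthermore, no conformal deformation of a
flat metric increases $h^2\area$ to first order, see
Section~\ref{crit}.  As far as we know, the validity of \eqref{flat}
had not been decided, even near the hexagonal metric.

We prove that \eqref{flat} fails for real analytic metrics arbitrarily
close to the hexagonal one, and conformal to it.  More generally, every
flat torus can be improved within its conformal class.  The gain is of
second order, and its sign is decided by the inequality
$2\gamma_2^2<3$, where $\gamma_2=2/\sqrt3$ is the Hermite constant.  We
do not determine the optimal constant that should replace $32/\sqrt3$.

\begin{remark}
C.~Bavard \cite{Ba} showed that a metric maximizes the systolic ratio
in its conformal class if and only if its systolic loops are
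equidistributed with respect to a suitable measure.  L.~Ambrozio and
R.~Montezuma \cite{AM} found a similar necessary condition for the
min-max width of $3$-spheres, and suggested that homogeneous metrics on
$S^3$ should be conformal local maxima, or at least critical points.
Corollary~\ref{width} shows that on $\T^2$, homogeneity does not
suffice for local maximality of the width.
\end{remark}

Section~\ref{defs} contains the definitions and the facts about plane
lattices that we need.  The two theorems and their corollaries are
stated in Section~\ref{thms}.  Section~\ref{red} reduces lower bounds
for $h$ to estimates for single loops.  These estimates are established
in Sections~\ref{conf} and~\ref{exact}.  Section~\ref{crit} gives a
complementary upper bound, and Section~\ref{new} lists some problems.

Metrics are smooth, and loops are smooth immersed closed curves.  The
distance from a real number $t$ to the nearest integer is denoted by
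$\|t\|$.

\section{Cheeger constant and flat tori}
\label{defs}

Let $g$ be a metric on $\T^2$, of total area $A$.  For a domain
$\Omega$, we write $\alpha(\Omega)=\area(\Omega)/A$.

\begin{definition}
The Cheeger constant of $g$ is
\[
h(g)=\inf_\Omega \frac{\len(\partial\Omega)}{A\,\|\alpha(\Omega)\|},
\]
where $\Omega$ runs over the domains with smooth boundary, not
necessarily connected, such that $0<\alpha(\Omega)<1$.
\end{definition}

The denominator is the smaller of the areas of $\Omega$ and of its
complement.  By approximation, the infimum is unchanged if all sets of
finite perimeter are allowed.

\begin{definition}
The width $W(g)$ is the infimum of $\sup_t\len(\partial\Omega_t)$ over
all $L^1$-continuous families $(\Omega_t)_{t\in[0,1]}$ of sets of
finite perimeter with $\Omega_0=\emptyset$ and $\Omega_1=\T^2$, cf.\
\cite{BS, CM}.  For $p>1$, the first eigenvalue of the $p$-Laplacian is
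\[
\Lambda_p(g)=\inf_f \frac{\int|df|^p}{\min_{c\in\R}\int|f-c|^p},
\]
where $f$ runs over the nonconstant Lipschitz functions, cf.\
\cite{Ma}.
\end{definition}

Let $g_0$ be the flat metric on $\R^2/L$, where $L$ is a lattice of
covolume~$1$.  Let $\lambda$ be the least length of a nonzero vector
of~$L$, and let $\pm v_1,\ldots,\pm v_m$ be the vectors of that length.
We have
\begin{equation}
\label{hermite}
\lambda^2\leq\gamma_2=2/\sqrt3 .
\end{equation}
Distinct minimal vectors make an angle of at least $\pi/3$.  Hence
$m\leq3$, with $m=3$ only for the hexagonal lattice, in which case we
choose the signs so that $v_1+v_2+v_3=0$.  For $i\neq j$, the positive
integer $|\det(v_i,v_j)|$ is at most $\lambda^2<2$.  Therefore
\begin{equation}
\label{basis}
\det(v_i,v_j)=\pm1, \qquad \la v_i,v_j\ra^2=\lambda^4-1 .
\end{equation}
Each $v_j$ defines a harmonic map
\[
y_j:\R^2/L\to\R/\Z,\qquad y_j(x)=\det(v_j,x),
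\]
with $|dy_j|=\lambda$.  Its fibers are the closed geodesics in the
class $v_j$.

\begin{example}
\label{flatex}
The annulus $\{0\leq y_1\leq 1/2\}$ shows that $h(g_0)\leq4\lambda$.
Equality holds by \cite{HHM}, or by the case $\eps=0$ of
Theorem~\ref{main}.  Thus \eqref{flat} is equivalent to
\eqref{hermite}.
\end{example}

\section{Metrics exceeding the flat bound}
\label{thms}

On the flat torus $\R^2/L$, consider the functions
\[
u=\sum_{j=1}^m\cos2\pi y_j,\qquad w=\sum_{j=1}^m\cos4\pi y_j ,
\]
and, for small $\eps\geq0$, the real analytic metrics
\begin{equation}
\label{metric}
g_\eps=\rho^2g_0,\qquad \rho=1+\eps u+\eps^2w .
\end{equation}

\begin{theorem}
\label{main}
For every lattice $L$ of covolume $1$ there is a constant $C$ such that,
for all sufficiently small $\eps\geq0$,
\begin{equation}
\label{gain}
h(g_\eps)^2\area(g_\eps)\geq16\lambda^2
\left(1+\frac{3-(m-1)\lambda^4}{2}\,\eps^2-C\eps^3\right).
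\end{equation}
\end{theorem}

The proof occupies Sections~\ref{red} and~\ref{conf}.

\begin{corollary}
\label{cheeger}
No flat metric on $\T^2$ is a local maximum of $h^2\area$ in its
conformal class, in the $C^\infty$ topology.  The supremum of
$h^2\area$ over the hexagonal conformal class is strictly greater than
$32/\sqrt3$.
\end{corollary}

\begin{proof}
By \eqref{hermite}, we have $(m-1)\lambda^4\leq8/3$.  Hence the
coefficient of $\eps^2$ inside the parentheses in \eqref{gain} is at
least $1/6$.  Now compare with Example~\ref{flatex}.
\end{proof}

\begin{corollary}
\label{width}
No flat metric on $\T^2$ is a local maximum of $W^2/\area$ in its
conformal class.
\end{corollary}

\begin{proof}
Every admissible family contains a set of half the total area, so that
$W^2/\area\geq\frac14h^2\area$ for all metrics.  The annuli
$\{0\leq y_1\leq t\}$ give $W(g_0)^2\leq4\lambda^2$, while
$\frac14h(g_\eps)^2\area(g_\eps)>4\lambda^2$ for small $\eps>0$.
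\end{proof}

\begin{corollary}
\label{plap}
There are a real analytic metric $g$ of unit area on $\T^2$ and a
number $p_0>1$ such that $\Lambda_p(g)>\Lambda_p(g_0)$ for all
$p\in(1,p_0)$ and all flat metrics $g_0$ of unit area.
\end{corollary}

\begin{proof}
Choose $g$ of unit area with $h(g)>4\sqrt{\gamma_2}$, by rescaling a
metric \eqref{metric}.  We recall the standard lower bound for
$\Lambda_p$.  If $c$ is a median of $f$, the coarea formula applied to
$F=|f-c|^{p-1}(f-c)$ gives $\int|dF|\geq h(g)\int|F|$.  By H\"older's
inequality, $\Lambda_p(g)\geq(h(g)/p)^p$, and the right-hand side tends
to $h(g)$ as $p\to1$.

Now let $\delta=p-1<1/2$.  Let $\psi$ be a continuous function on
$\R/\Z$ with $\psi(t+1/2)=-\psi(t)$, which equals $\pm1$ outside two
intervals of length $\delta$ and is linear on each of them.  By
symmetry and convexity, $\int|\psi-c|^p$ is least for $c=0$.  The test
function $\psi\circ y_1$ gives
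\[
\Lambda_p(g_0)\leq\gamma_2^{p/2}\,\frac{2\delta\,(2/\delta)^p}{1-2\delta}.
\]
This bound is independent of $L$ and tends to $4\sqrt{\gamma_2}$ as
$p\to1$.
\end{proof}

If we do not insist on preserving the conformal class, there is a
deformation of the hexagonal torus for which no error term is needed.
Let $(x,s)$ be coordinates on the quotient of $\R^2$ by the lattice
spanned by $(1,0)$ and $(1/2,1)$.  For $0\leq\eps\leq1/20$, define
$\kappa>0$ by
\begin{equation}
\label{kappa}
\kappa^2=\frac43\int_0^1G(1+\eps\cos2\pi s)\,ds,
\qquad G(t)=\frac{\sqrt{t^2-1/4}}{t^2}.
\end{equation}

\begin{theorem}
\label{second}
Let $r(s)=\kappa(1+\eps\cos2\pi s)$.  The unit area metric
\[
r(s)^2dx^2+r(s)^{-2}ds^2
\]
has Cheeger constant $h=4\kappa$.  As $\eps\to0$, we have
\[
h^2=\frac{32}{\sqrt3}\left(1+\frac{\eps^2}{18}+O(\eps^4)\right).
\]
\end{theorem}

This is proved in Section~\ref{exact}, independently of
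Theorem~\ref{main}.

\section{Reduction to single loops}
\label{red}

Let $g$ be any metric on the oriented torus $\R^2/L$, with area form
$dA$ and total area $A$.  For a primitive vector $v\in L$, let
$\gamma_v$ be the loop $t\mapsto tv$.  If $\gamma$ is a loop in the
class $v$, choose an integral $2$-chain $c$ with
$\partial c=\gamma_v-\gamma$, and set
\[
\sigma(\gamma)=\frac1A\int_cdA\ \in\ \R/\Z .
\]
Two choices of $c$ differ by a $2$-cycle, so $\sigma(\gamma)$ is well
defined.  It records the position of $\gamma$ in units of area.

\begin{lemma}
\label{reduction}
Let $H>0$, and assume the following.
\begin{enumerate}
\item Every embedded disk $D$ satisfies
$\len(\partial D)^2\geq\frac12H^2\alpha(D)$.
\item For every primitive $v\in L$, up to sign, there is an
$H$-Lipschitz function $\varphi_v:\R/\Z\to[H/8,\infty)$ with
\[
\varphi_v(t)+\varphi_v(t+1/2)\geq H/2\quad\text{for all }t,
\]
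such that $\len(\gamma)\geq\varphi_v(\sigma(\gamma))$ for every simple
loop $\gamma$ in the class $v$.
\end{enumerate}
Then $h(g)\geq H/A$.
\end{lemma}

\begin{proof}
We must show that $\len(\partial\Omega)\geq H\|\alpha(\Omega)\|$ for
every smooth domain $\Omega$.  The contractible components of
$\partial\Omega$ bound embedded disks $D_i$.  Since $t/2\geq\|t\|^2$
for $t\geq0$, hypothesis (1) gives
\begin{equation}
\label{disks}
\len(\partial D_i)\geq H\|\alpha(D_i)\| .
\end{equation}
The remaining components are disjoint simple noncontractible loops.
They therefore lie in the classes $\pm v$ for a single primitive
vector~$v$.  The two signs occur equally often, because
$\partial\Omega$ is a boundary.

If there are at least four such components, their total length is at
least $H/2\geq H\|\alpha(\Omega)\|$.  If there are none, then
$\Omega-\sum\pm D_i$ is a cycle for a suitable choice of signs.  Thus
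$\alpha(\Omega)\equiv\sum\pm\alpha(D_i)$ modulo~$1$, and we conclude by
\eqref{disks} and the triangle inequality in $\R/\Z$.

It remains to consider the case where the noncontractible part of
$\partial\Omega$ is $\gamma-\gamma'$, with both loops in the class $v$.
Write $\sigma=\sigma(\gamma)$ and $\sigma'=\sigma(\gamma')$.  Then
\[
\alpha(\Omega)\equiv\sigma'-\sigma+\sum\pm\alpha(D_i)\pmod1 .
\]
The distance from $\sigma'$ to $\sigma+1/2$ in $\R/\Z$ is
$1/2-\|\sigma'-\sigma\|$.  By hypothesis (2),
\[
\len(\gamma)+\len(\gamma')\geq
\frac H2-H\left(\frac12-\|\sigma'-\sigma\|\right)
=H\|\sigma'-\sigma\| .
\]
Adding the inequalities \eqref{disks}, we conclude as before.
\end{proof}

\section{Proof of the conformal inequality}
\label{conf}

In this section, lengths, areas and $\sigma$ refer to the metric
\eqref{metric}, and all implied constants depend only on $L$.  The
functions $u$ and $w$ have mean zero for $g_0$, and $u^2$ has mean
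$m/2$.  Hence
\begin{equation}
\label{area}
A=1+\frac m2\,\eps^2+O(\eps^3).
\end{equation}
Set $a=1/6$ if $m=3$, and $a=0$ otherwise.  Set also
\[
b=1-\frac{(m-1)(\lambda^4-1)}4 .
\]

\begin{lemma}
\label{loops}
There is a constant $C_1\geq0$ such that, for small $\eps$, every loop
$\gamma$ in one of the classes $v_j$ satisfies
\begin{equation}
\label{loopbound}
\frac{\len(\gamma)}\lambda\geq
1+(\eps+a\eps^2)\cos2\pi\sigma(\gamma)+b\eps^2-C_1\eps^3 .
\end{equation}
\end{lemma}

\begin{proof}
Write $v=v_j$, $y=y_j$ and $\sigma=\sigma(\gamma)$, and let $\nu$ be
the Euclidean unit vector obtained by rotating $v/\lambda$ through
$\pi/2$.  Parametrize $\gamma$ by $t\in\R/\Z$ with constant Euclidean
speed $\ell$, and lift it to the plane:
\[
\gamma(t)=p+tv+\eta(t),
\]
where $\eta$ is $1$-periodic with mean zero.  Regarding $y$ as a linear
function on the plane, we choose the lift so that $s=y(p)\in[0,1]$.
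Let $N$ be the $L^2$-norm of $\eta'$.  Then
\[
\ell^2=\lambda^2+N^2,\qquad\max|\eta|\leq N .
\]
For small $\eps$ we have $\rho\geq1-4\eps$.  If
$N^2\geq14\lambda^2\eps$, it follows that
$\len(\gamma)\geq\lambda(1+2\eps)$, which implies \eqref{loopbound}.
We may therefore assume that $N^2=O(\eps)$.

The constancy of the speed means that
$2\la v,\eta'\ra=N^2-|\eta'|^2$.  Consequently,
\begin{equation}
\label{tangent}
\max|\la v,\eta\ra|\leq\int_0^1|\la v,\eta'\ra|\,dt\leq N^2 .
\end{equation}
Thus $\eta=z\nu+O(N^2)$, where $z=\la\nu,\eta\ra$.

\medskip\noindent{\em Step 1: the length.}
By \eqref{basis}, for $i\neq j$ we have $y_i(p+tv)=y_i(p)\pm t$.  Hence
the means of $u$ and $w$ along the line $p+tv$ are $\cos2\pi s$ and
$\cos4\pi s$.  Furthermore, $\partial_\nu y_i=\la v_i,v\ra/\lambda$, so
that $\partial_\nu u(p+tv)$ is the sum of a constant and of
$-2\pi q(t)/\lambda$, where
\[
q(t)=\sum_{i\neq j}\la v_i,v\ra\sin2\pi y_i(p+tv).
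\]
We now expand both factors of
$\len(\gamma)=\ell\int_0^1\rho(\gamma(t))\,dt$.  Using
$N^4=O(\eps N^2)$, $\eps^2N\leq\eps N^2+\eps^3$ and $\int z=0$, we
obtain
\begin{equation}
\label{step1}
\begin{aligned}
\frac{\len(\gamma)}\lambda
={}&1+\eps\cos2\pi s+\eps^2\cos4\pi s\\
&+\frac{N^2}{2\lambda^2}-\frac{2\pi\eps}\lambda\int_0^1qz\,dt
+O(\eps N^2+\eps^3).
\end{aligned}
\end{equation}

\medskip\noindent{\em Step 2: the position.}
Let $\xi(x)=\la x,v\ra/\lambda^2$.  Then $(\xi,y)\in\R/\Z\times\R$ are
coordinates on the cylinder $\R^2/\Z v$, and $d\xi\wedge dy$ is the
Euclidean area form.  By Stokes' theorem, $\sigma$ is represented by
the real number $\int_\gamma P\,d\xi$, where
\[
P(\xi,y)=\frac1A\int_0^y\rho(\xi,y')^2\,dy'
=y+2\eps\int_0^yu(\xi,y')\,dy'+O(\eps^2)
\]
for bounded $y$.  By \eqref{tangent}, replacing $d\xi$ by $dt$ changes
the integral by $O(N^2)$.  The mean of $y(\gamma(t))$ is $s$.  In the
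term of order $\eps$, replacing $\gamma(t)$ by $p+tv$ costs
$O(\eps N)$, and the mean of $u(\cdot,y')$ is $\cos2\pi y'$.  Hence
\[
\sigma=s+\frac\eps\pi\sin2\pi s+O(N^2+\eps^2).
\]
In particular, $\sigma-s=O(\eps)$, and
\[
\cos2\pi\sigma=\cos2\pi s-2\eps\sin^22\pi s+O(N^2+\eps^2).
\]
Since $2\sin^22\pi s+\cos4\pi s=1$, this gives
\begin{equation}
\label{step2}
\eps\cos2\pi s+\eps^2\cos4\pi s
=\eps\cos2\pi\sigma+\eps^2+O(\eps N^2+\eps^3).
\end{equation}

\medskip\noindent{\em Step 3: the effect of bending.}
Let $Q$ be the $L^2$-norm of $q$.  By the inequalities of
Cauchy--Schwarz and Wirtinger, $2\pi|\int qz|\leq QN$.  Substituting
\eqref{step2} into \eqref{step1}, we find a constant $C_2$ such that
\[
\frac{\len(\gamma)}\lambda\geq1+\eps\cos2\pi\sigma+\eps^2
+(1-C_2\eps)\frac{N^2}{2\lambda^2}-\frac{\eps QN}\lambda-C_2\eps^3 .
\]
Minimizing over $N$, we obtain
\begin{equation}
\label{step3}
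\frac{\len(\gamma)}\lambda\geq1+\eps\cos2\pi\sigma
+\left(1-\frac{Q^2}2\right)\eps^2-O(\eps^3).
\end{equation}

By \eqref{basis}, the squares of the summands of $q$ contribute
$(m-1)(\lambda^4-1)/2$ to $Q^2$.  There is a mixed term only if $m=3$.
In that case, let $i,k$ be the two indices other than $j$.  Then
$y_i+y_k=-y$, and $\la v_i,v\ra\la v_k,v\ra=\lambda^4/4=1/3$.  Moreover,
\[
2\sin2\pi y_i\,\sin2\pi y_k=\cos2\pi(y_i-y_k)-\cos2\pi y .
\]
Along the line $p+tv$, the function $y_i-y_k$ has derivative $\pm2$, so
the first term on the right has mean zero.  The mixed term therefore
equals $-\frac13\cos2\pi s$.  In all cases,
\[
1-\frac{Q^2}2=b+a\cos2\pi s=b+a\cos2\pi\sigma+O(\eps).
\]
Together with \eqref{step3}, this proves \eqref{loopbound}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
We apply Lemma~\ref{reduction} with
\[
H=4\lambda(1+b\eps^2-C_1\eps^3).
\]
An embedded disk lifts to the plane, so the Euclidean isoperimetric
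inequality gives $\len(\partial D)^2\geq(4\pi-O(\eps))\alpha(D)$.  Since
$8\lambda^2\leq16/\sqrt3<4\pi$, hypothesis (1) holds for small $\eps$.

If the primitive vector $v$ is not minimal, then $|v|\geq\lambda'$ for
a number $\lambda'>\lambda$ depending only on $L$.  Every loop in the
class $v$ then has length at least $(1-4\eps)\lambda'\geq H/4$, and we
take $\varphi_v=H/4$.  For $v=v_j$, Lemma~\ref{loops} allows us to take
\[
\varphi_v(t)=H/4+\lambda(\eps+a\eps^2)\cos2\pi t .
\]
This function is $H$-Lipschitz and at least $H/8$ for small $\eps$, and
its values at $t$ and $t+1/2$ add up to $H/2$.  Thus hypothesis (2)
holds as well.  By \eqref{area},
\[
h(g_\eps)^2A\geq\frac{H^2}A
=16\lambda^2\left(1+\left(2b-\frac m2\right)\eps^2+O(\eps^3)\right).
\]
It remains to note that $2b-m/2=(3-(m-1)\lambda^4)/2$.
\end{proof}

\begin{remark}
Consider the effect of the wave $\cos2\pi y_j$, together with its
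correction $\cos4\pi y_j$, on the ratio $\len^2/\area$ of a bisecting
pair of loops.  For loops parallel to $v_j$, the ratio increases by the
relative amount $\frac32\eps^2$.  Loops in another minimal class can
bend, and their ratio decreases by $\frac12\lambda^4\eps^2$.  In the
hexagonal case, the balance is $\frac32-\frac23-\frac23=\frac16$.
\end{remark}

\section{Exact value of the Cheeger constant}
\label{exact}

We turn to the metric of Theorem~\ref{second}.  The function $G$
decreases on $[19/20,21/20]$, and $G(19/20)<9/10$.  Hence
$\kappa^2<6/5$.  Let
\[
R=\max r=\kappa(1+\eps),\qquad M=\max|r''|=4\pi^2\eps\kappa .
\]
Since $\eps\leq1/20$, we have
\begin{equation}
\label{small}
MR^3\leq\frac{4\pi^2}{20}\left(\frac65\right)^2
\left(\frac{21}{20}\right)^3<4 .
\end{equation}

\begin{lemma}
\label{parallel}
Every simple loop $\gamma$ in the class $(1,0)$ satisfies
$\len(\gamma)\geq r(\sigma(\gamma))$.
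\end{lemma}

\begin{proof}
Lift $\gamma$ to the cylinder $\R/\Z\times\R$, and let
$\sigma=\int_\gamma s\,dx$.  This number represents $\sigma(\gamma)$.
Since $\gamma$ is simple, comparison of areas shows that $\sigma$ lies
between the minimum and the maximum of $s$ on $\gamma$.  Let $d$ be the
difference of these two values.  The triangle inequality in the
Euclidean plane gives
\begin{equation}
\label{pyth}
\len(\gamma)^2\geq\left(\int_\gamma r\,|dx|\right)^2+\frac{4d^2}{R^2}.
\end{equation}
We may assume that $\len(\gamma)\leq R$, so that $d\leq R^2/2$.  By
\eqref{small}, the number $E=Md^2/2$ then satisfies
$E\leq R/2\leq\min r$.

Along $\gamma$, the function $r(s)$ differs from
$r(\sigma)+r'(\sigma)(s-\sigma)$ by at most $E$.  As
$\int_\gamma dx=1$ and $\int_\gamma(s-\sigma)\,dx=0$, we obtain
\[
\begin{aligned}
\int_\gamma r\,|dx|&=\int_\gamma r\,dx+\int_\gamma r\,(|dx|-dx)\\
&\geq r(\sigma)-E\int_\gamma|dx|+E\left(\int_\gamma|dx|-1\right)
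=r(\sigma)-E\geq0 .
\end{aligned}
\]
Now \eqref{pyth} and \eqref{small} yield
\[
\len(\gamma)^2\geq r(\sigma)^2-RMd^2+\frac{4d^2}{R^2}
\geq r(\sigma)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{second}$]
The annulus $\{0\leq s\leq1/2\}$ has area $1/2$ and perimeter
$2\kappa$, so $h\leq4\kappa$.  For the opposite inequality, we apply
Lemma~\ref{reduction} with $H=4\kappa$.

The metric dominates the flat metric $(\min r)^2dx^2+R^{-2}ds^2$, whose
area element is at least $\frac{19}{21}\,dx\,ds$.  Hence
$\len(\partial D)^2\geq\frac{19}{21}\,4\pi\,\alpha(D)$.  Hypothesis (1)
follows, because $8\kappa^2<10<\frac{19}{21}\,4\pi$.

For $v=(1,0)$ we take $\varphi_v=r$, by Lemma~\ref{parallel}.  Up to
sign, any other primitive vector has the form $v=(k,l)$ where either
$l\geq2$, or $l=1$ and $|k|\geq1/2$.  The two closed forms
\[
\pm\frac\kappa2\,dx+\frac1\kappa\,G(1+\eps\cos2\pi s)\,ds,
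\]
which come from Clairaut's relation, have unit norm at every point.  By
\eqref{kappa}, one of them has period $\kappa(|k|/2+3l/4)\geq\kappa$
on~$v$.  We may thus take $\varphi_v=\kappa$.  This proves that
$h=4\kappa$.

Finally, $G(1)=\sqrt3/2$ and $G''(1)=\frac29\,G(1)$.  Odd powers of
$\cos2\pi s$ have mean zero, so that
\[
\kappa^2=\frac43\left(G(1)+\frac{G''(1)}4\,\eps^2+O(\eps^4)\right)
=\frac2{\sqrt3}\left(1+\frac{\eps^2}{18}+O(\eps^4)\right).\qedhere
\]
\end{proof}

\section{Criticality of flat metrics}
\label{crit}

Loewner's proof of \eqref{loewner} applies the Cauchy--Schwarz
inequality to the fibers of a harmonic map to the circle; see
\cite{KR} for a version in all dimensions.  For the Cheeger constant,
the same slicing leaves a correction factor.

\begin{proposition}
\label{upper}
Let $g=\rho^2g_0$ be any metric conformal to $g_0$, of area~$A$.  Let
$v\in L$ be primitive, and let $\theta(y)\,dy$ be the image of the
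probability measure $dA/A$ under the map $y=\det(v,\cdot)$ to $\R/\Z$.
Then
\begin{equation}
\label{three}
h(g)^2A\leq16\,|v|^2\left(\int_0^1\theta(y)^{3/2}\,dy\right)^2 .
\end{equation}
\end{proposition}

\begin{proof}
The mean of $\rho^2$ on the fiber over $y$ is $A\theta(y)$.  By the
Cauchy--Schwarz inequality, the length $\ell(y)$ of this fiber is at
most $|v|\sqrt{A\theta(y)}$.  Let $\tau(y)$ be the point such that the
fibers over $y$ and $\tau(y)$ bisect the area.  The involution $\tau$
preserves $\theta\,dy$.  Therefore
\[
\frac{h(g)A}2\leq\int_0^1(\ell+\ell\circ\tau)\,\theta\,dy
=2\int_0^1\ell\,\theta\,dy\leq2|v|\sqrt A\int_0^1\theta^{3/2}\,dy .
\qedhere
\]
\end{proof}

\begin{corollary}
If $\rho$ is uniformly close to $1$, then
\[
h(g)^2A\leq16\lambda^2\left(1+O\left(\max|\rho-1|^2\right)\right).
\]
\end{corollary}

\begin{proof}
Take $v=v_1$ in \eqref{three}, and use $\int(\theta-1)\,dy=0$.
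\end{proof}

Thus the order of the gain in Theorem~\ref{main} cannot be improved.
For the metrics \eqref{metric} we have
$\theta=1+2\eps\cos2\pi y+O(\eps^2)$, and the right-hand side of
\eqref{three} equals $16\lambda^2(1+\frac32\eps^2+O(\eps^3))$.  This
matches \eqref{gain} when $m=1$.

\section{New directions}
\label{new}

\begin{question}
What is the supremum of $h^2\area$ over all metrics on the torus?  Is
it attained, and must an extremal metric be singular?
\end{question}

\begin{question}
Among tori of unit area, the hexagonal torus maximizes $\Lambda_2$ by
\cite{Na}, but it does not maximize $\Lambda_p$ for $p$ close to~$1$, by
Corollary~\ref{plap}.  For which $p\in(1,2)$ is it a maximizer?
\end{question}

\begin{question}
The sign in \eqref{gain} depends on there being few minimal vectors.
Is there a flat torus of dimension $n\geq3$ that locally maximizes the
Cheeger constant among conformal metrics of the same volume?
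\end{question}

\begin{thebibliography}{HHM99}

\bibitem[AM18]{AM} Ambrozio, L.; Montezuma, R.: On the min-max width of
unit volume three-spheres.  See \texttt{arXiv:1809.03638}

\bibitem[BS10]{BS} Balacheff, F.; Sabourau, S.: Diastolic and
isoperimetric inequalities on surfaces.  {\em Ann. Sci. \'Ec. Norm.
Sup\'er.} (4) \textbf{43} (2010), 579--605.

\bibitem[Ba92]{Ba} Bavard, C.: In\'egalit\'es isosystoliques conformes.
{\em Comment. Math. Helv.} \textbf{67} (1992), 146--166.

\bibitem[Be73]{Be} Berger, M.: Sur les premi\`eres valeurs propres des
vari\'et\'es riemanniennes.  {\em Compositio Math.} \textbf{26} (1973),
129--149.

\bibitem[Ch70]{Ch} Cheeger, J.: A lower bound for the smallest
eigenvalue of the Laplacian.  Problems in analysis, 195--199.
Princeton University Press, Princeton, NJ, 1970.

\bibitem[CM23]{CM} Chodosh, O.; Mantoulidis, C.: The $p$-widths of a
surface.  {\em Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{137}
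(2023), 245--342.

\bibitem[CKM19]{CKM} Cianci, D.; Karpukhin, M.; Medvedev, V.: On
branched minimal immersions of surfaces by first eigenfunctions.  {\em
Ann. Global Anal. Geom.} \textbf{56} (2019), 667--690.

\bibitem[HHM99]{HHM} Howards, H.; Hutchings, M.; Morgan, F.: The
isoperimetric problem on surfaces.  {\em Amer. Math. Monthly\/}
\textbf{106} (1999), 430--439.

\bibitem[Ka07]{SGT} Katz, M.: Systolic geometry and topology.  {\em
Mathematical Surveys and Monographs}, \textbf{137}.  American
Mathematical Society, Providence, RI, 2007.

\bibitem[KR08]{KR} Katz, M.; Rudyak, Y.: Bounding volume by systoles of
$3$-manifolds.  {\em J. Lond. Math. Soc.} (2) \textbf{78} (2008),
407--417.

\bibitem[Ma00]{Ma} Matei, A.-M.: First eigenvalue for the $p$-Laplace
operator.  {\em Nonlinear Anal.} \textbf{39} (2000), 1051--1068.

\bibitem[Na96]{Na} Nadirashvili, N.: Berger's isoperimetric problem and
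minimal immersions of surfaces.  {\em Geom. Funct. Anal.} \textbf{6}
(1996), 877--897.

\bibitem[Pa09]{Pa} Papasoglu, P.: Cheeger constants of surfaces and
isoperimetric inequalities.  {\em Trans. Amer. Math. Soc.} \textbf{361}
(2009), 5139--5162.

\bibitem[Pu52]{Pu} Pu, P. M.: Some inequalities in certain
nonorientable Riemannian manifolds.  {\em Pacific J. Math.} \textbf{2}
(1952), 55--71.

\end{thebibliography}

\end{document}
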